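\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbb A}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Deligne-Lusztig loci of correspondences]{On the connectedness of
Deligne-Lusztig loci of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend G\"ortz's connectedness criterion for unions of Deligne-Lusztig
varieties from the graph of Frobenius to every irreducible correspondence
which dominates the flag variety, in any characteristic, and we determine the
connected components. As a consequence, the Fulton-Hansen theorem holds for
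every $G/P$, with the dimension bound known for products of projective
spaces, as soon as one of the two maps is surjective.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let
$G$ be a connected reductive group over $k$. Choose opposite Borel subgroups
$B$, $B^-$, and put $T=B\cap B^-$ and $\cB=G/B$. Let $W$ be the Weyl group,
with simple reflections $S$, unit $e$, length function $\ell$ and Bruhat order
$\le$. A subset $J\subseteq S$ gives parabolic subgroups $W_J$, $P_J$ and a
projection $\pi_J\colon\cB\to G/P_J$. We write $\inv(gB,hB)=w$ if
$g^{-1}h\in BwB$. Connected spaces are understood to be non-empty.

By a \emph{correspondence} we mean an irreducible projective variety $Y$
with a morphism $f=(f_1,f_2)\colon Y\to\cB\times\cB$. For $A\subseteq W$ and
$g\in G$ we have the \emph{Deligne-Lusztig locus}
\[
Y_g(A):=\{y\in Y;\ \inv(f_1(y),gf_2(y))\in A\}.
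\]
We call $A$ \emph{closed} if it is non-empty and $v\le w\in A$ implies
$v\in A$. We call $J\subseteq S$ \emph{$f$-stable} if the image of $Y$ in
$G/P_J\times G/P_J$ has dimension at most $\dim G/P_J$.

\begin{thm}\label{thm:main}
Let $(Y,f)$ be a correspondence with $f_1$ surjective, and let $A\subseteq W$
be closed. The following are equivalent:
\begin{enumerate}
\item[(i)] No proper $f$-stable subset of $S$ contains $A\cap S$.
\item[(ii)] For every surjection $Y'\to Y$ of irreducible projective
varieties and every $g\in G$, the locus $Y'_g(A)$ is connected.
\end{enumerate}
They imply
\begin{enumerate}
\item[(iii)] For every $g\in G$, the locus $Y_g(A)$ is connected.
\end{enumerate}
If $f_2$ is surjective as well, then all three conditions are equivalent.
\end{thm}

Call $p$ \emph{small} if $p>0$ and the Dynkin diagram of $G$ has an edge of
multiplicity at least $p$. The implication (i)$\Rightarrow$(ii) is proved in
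section \ref{sec:proof} when $p$ is not small. Small $p$ and the converse
implications are treated in section \ref{sec:finer}.

Suppose that $G$, $B$, $T$ are defined over $\mathbb F_q$, with Frobenius
$\sigma$, and take $Y=\cB$, $f=({\rm id},\sigma)$. Then $Y_1(\{w\})$ is the
variety $X(w)$ of Deligne and Lusztig \cite{DL}, and $f$-stable means
$\sigma$-stable. By Lang's theorem, $Y_g(A)$ is independent of $g$ up to
isomorphism. For $A=\{e\}\cup I$ with $I\subseteq S$, the equivalence of (i)
and (iii) is thus the theorem of G\"ortz \cite{goertz}, Thm.~1.1. Later work
on connected components, such as \cite{HZ} and \cite{GLX}, keeps the
Frobenius and passes to affine flag varieties. Theorem \ref{thm:main} shows
that the criterion itself needs neither a finite field nor an endomorphism of
$G$. It applies to the graph of any rational self-map of $\cB$, and to
multivalued maps with fibers of any dimension. For $f=({\rm id},{\rm id})$ the
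loci are Lusztig's analogues of the $X(w)$, for which see \cite{kim}.

When (i) fails, the components can still be described.

\begin{thm}\label{thm:components}
In the situation of Theorem \ref{thm:main}, assume that $Y$ is normal. Let $J$
be the smallest $f$-stable subset containing $A\cap S$, and let
$Y\to Y_J\xrightarrow{\bar f}G/P_J\times G/P_J$ be the Stein factorization of
$(\pi_J\times\pi_J)\circ f$. For every $g\in G$, the map
\[
Y_g(A)\longrightarrow\{\bar y\in Y_J;\ \bar f_1(\bar y)=g\bar f_2(\bar y)\}
\]
is surjective with connected fibers. For general $g$ its target is finite.
\end{thm}

For the graph of Frobenius the target is $(G/P_J)(\mathbb F_q)$, as in
\cite{goertz}, Prop.~4.3. Lusztig's irreducibility criterion for $X(w)$ (see
\cite{DM} Prop.~8.4, \cite{BR} Thm.~2, \cite{goertz} Cor.~1.2) generalizes as
follows.

\begin{cor}
Let $f_1$ be surjective, and assume that $w\notin W_J$ for every proper
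$f$-stable $J\subset S$. Then $Y_g(\{w\})$ is irreducible for general $g$.
\end{cor}

\begin{proof}
We may assume that $Y$ is normal. The loci $Y_g(\{v;\ v\le w\})$ are then the
fibers of a normal irreducible variety over $G$ (section \ref{sec:basic}).
Its geometric generic fiber is connected by Theorem \ref{thm:main}, hence
irreducible. The $Y_g(\{w\})$ are the fibers of a dense open subset.
\end{proof}

\begin{cor}\label{cor:FH}
Let $P\subset G$ be parabolic, let $\Delta$ be the diagonal of $X=G/P$, and
let $f\colon Y\to X\times X$ be a morphism from an irreducible projective
variety, with $f_1$ surjective. Assume that for every parabolic $Q$ with
$P\subseteq Q\ne G$, the image of $Y$ in $G/Q\times G/Q$ has dimension greater
than $\dim G/Q$. Then $f^{-1}(\Delta)$ is connected. If $Y$ is normal, then
$\pi_1(f^{-1}(\Delta))\to\pi_1(Y)$ is surjective on \'etale fundamental
groups.
\end{cor}

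For maximal $P$ the assumption is just $\dim f(Y)>\dim X$. Without the
surjectivity of $f_1$, this was proved by Fulton and Hansen \cite{FH} for
projective space, and by Debarre \cite{debarre} for products of projective
spaces. For other $X$ there are connectedness theorems of Faltings
\cite{faltings}, Hansen \cite{hansen}, Debarre \cite{debarre}, Perrin
\cite{perrin}, and Caravantes and Perrin \cite{CP}. They require $f(Y)$ to be
larger, and do not cover the case $\dim f(Y)=\dim X+1$. When $f$ is a product
of two maps, the corollary concerns preimages of subvarieties under
surjections; for this case compare \cite{badescu} Ch.~13, \cite{kollar} and
\cite{tu}.

\begin{proof}
Write $P=P_I$. Apply Theorem \ref{thm:main} to the pullback of $Y$ to
$\cB\times\cB$, with $A=W_I$. For the last assertion, apply the first one to
the connected finite \'etale covers of $Y$, which are irreducible.
\end{proof}

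Surjectivity cannot be omitted, by an example which goes back to Hansen and
Harris (see \cite{hansen}, \cite{debarre}). Let $X$ be the Grassmannian of
lines in $\mathbb P^3$. Let $Y_1$ be the variety of pairs consisting of a point
of a smooth conic and a line through it, and let $Y_2$ consist of the lines in
a general plane. The image of $Y_1\times Y_2$ has dimension $5>\dim X$, but
$f^{-1}(\Delta)$ consists of two disjoint curves. Replacing $Y_1$ by a general
quadric section of $X$ preserves the class $f_*[Y]$, and makes the preimages of
all translates of $\Delta$ connected. So for general $f$ no criterion in terms
of this class is both necessary and sufficient. Our proof does give a
sufficient one. Let $X_a$ and $X^b$ be the closures of the cells $C_a=BaB/B$
and $C^b=B^-bB/B$.

\begin{thm}\label{thm:graph}
Let $(Y,f)$ be any correspondence, and assume that $p$ is not small. Join
elements $a<b$ of $W$ by an edge if $f(Y)$ meets every $G\times G$-translate of
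$X_a\times X^b$. Suppose that some connected component of this graph contains,
for each $s\in S$, an edge of the form $\{u,su\}$. Then the preimage under $f$
of the diagonal of $\cB$ is connected.
\end{thm}

We do not know whether the restriction on $p$ is needed here.

The idea of passing from one Schubert cell to the next, using that a complete
variety of positive dimension cannot lie in a cell, is taken from
\cite{goertz}. A correspondence has no rational points to connect, so we
carry this out on the degeneration of the diagonal constructed by Brion and
Polo \cite{BP}. We return to the actual diagonal by filtering functions by
their pole order, as they do for $k[B]$. Killing a cover along lines is
familiar from Bertini theorems such as those in \cite{debarre} and
\cite{perrin}. The count of components of a fiber square in section
\ref{sec:finer} follows a classical proof of Bertini's theorem
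\cite{jouanolou}.

\section{Basic properties of Deligne-Lusztig loci}\label{sec:basic}

From now on we assume, as we may, that $G$ is adjoint. Let $U$, $U^-$ be the
unipotent radicals of $B$, $B^-$. Let $\lambda$ be the cocharacter of $T$ with
$\alpha(\lambda(t))=t$ for all simple roots $\alpha$, and define
\[
\gamma\colon G\times G\times\mathbb G_m\to G,\qquad
\gamma(g,h,t)=g\lambda(t)^{-1}h^{-1}.
\]
Let $\cZ\subset\cB\times\cB\times\bA^1$ be the closure of
$\{(x,\lambda(t)x,t);\ t\neq0\}$. The following results are known.

\begin{fact}\label{facts}
\begin{enumerate}
\item Let $V\to V'$ be a proper morphism of varieties, with $V'$ normal and
irreducible, such that every irreducible component of $V$ dominates $V'$. If
the geometric generic fiber is connected, then so are all geometric fibers. If
$V$ is normal, the connected components of the geometric generic fiber are
irreducible.
\item The variety $\cZ$ is normal, and its scheme-theoretic fiber over $t=0$
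is the reduced union $\bigcup_{u\in W}X_u\times X^u$.
\item Let $\mu$ be a character of $T$, and let $0\ne\psi\in k[G\times G]$
satisfy $\psi(g\beta,h\beta')=\mu(\beta)\mu(\beta')^{-1}\psi(g,h)$ for
$\beta\in B$, $\beta'\in B^-$. Then $n:=\langle\mu,\lambda\rangle\ge0$, and
there is $\phi\in k[G]$ such that $t^n\cdot(\phi\circ\gamma)$ is regular on
$G\times G\times\bA^1$ and equals $\psi$ for $t=0$.
\item A finite separable extension of the function field of a flag variety
which is unramified along every prime divisor is trivial.
\end{enumerate}
\end{fact}

\begin{proof}
The first claim of (1) is Zariski's connectedness theorem (\cite{EGA3}, 4.3).
The second holds because the generic fiber stays normal over a separable
closure. Part (4) combines purity of the branch locus with the simple
connectedness of smooth projective rational varieties (\cite{SGA1}, X.3 and
XI.1).

We explain how to read off (2) and (3) from \cite{BP}. Let
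$\alpha_1,\dots,\alpha_r$ be the simple roots, and let $\overline G$ be the
wonderful compactification, with boundary divisors $D_1,\dots,D_r$ and closed
orbit $G/B\times G/B^-$. Embed $T$ in $\bA^r$ by the $\alpha_i$. The map
$(g,h,\tau)\mapsto g\tau^{-1}h^{-1}$ extends to a smooth morphism
$G\times G\times\bA^r\to\overline G$, which pulls the $D_i$ back to the
coordinate hyperplanes. The preimage of the closure $\overline B$ is the
closure of the locus $h^{-1}B=\tau g^{-1}B$. By \cite{BP} Cor.~4, the equations
of the $D_i$ form a regular sequence on $\overline B$ and cut out a reduced
scheme, whose components are listed in \cite{BP} \S1. Hence the closure of
$\{(x,\tau x,\tau)\}$ in $\cB\times\cB\times\bA^r$ is flat over $0$, with
reduced fiber $\bigcup X_u\times X^u$. Its restriction to the diagonal line in
$\bA^r$ is $\cZ$. This is smooth for $t\ne0$ and has a reduced special fiber,
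so it is normal.

In (3), $\psi$ is a $B$-eigenvector in a rational $G$-module, so
$\mu=\sum n_i\alpha_i$ is dominant. In the above chart, $\psi$ represents a
section of $\mathcal O(\sum n_iD_i)$ over the closed orbit. By \cite{BP}
Cor.~3, it extends to a section $\phi$ over $\overline G$.
\end{proof}

Fix a correspondence $(Y,f)$ and a closed set $A$. All loci below carry the
reduced structure. Let
\[
\cY(A)=\{(y,g)\in Y\times G;\ y\in Y_g(A)\},
\]
and write $\cY(\le w)$ when $A=\{v;\ v\le w\}$. This is a locally trivial
bundle over $Y$ with fiber $\overline{BwB}$. Similarly,
\[
Y^w=\{(y,z)\in Y\times\cB;\ \inv(z,f_2(y))\le w\}
\]
is a bundle over $Y$ with fiber $X_{w^{-1}}$, and
\[
\cN(w)=\{(y,z,g,h,t)\in Y^w\times G\times G\times\bA^1;\
(g^{-1}f_1(y),h^{-1}z,t)\in\cZ\}
\]
is a bundle over $Y^w\times\cZ$ with fiber $B\times B$. These three varieties
are irreducible. Since Schubert varieties are normal, they are normal if $Y$
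is. The variety $\cN(w)$ is projective over $G\times G\times\bA^1$, and over
$t\ne0$ it is the pullback of $\cY(\le w)\to G$ along $\gamma$.

For $a,b\in W$ consider the irreducible variety
\[
D(a,b,w)=\{(y,z,g,h)\in Y^w\times G\times G;\ f_1(y)\in gX_a,\ z\in hX^b\}.
\]
By Fact \ref{facts} (2), the divisor of $t$ on $\cN(w)$ is $\sum_uD(u,u,w)$. We
say that $(y,z,g,h)$ has \emph{type} $(a,b)$ if $f_1(y)\in gC_a$ and
$z\in hC^b$. Such a point lies in $D(u,u,w)$ if and only if $a\le u\le b$.

Let $\Theta(A)$ be the set of triples $\theta=(a,b,w)$ with $a\le b$ and
$w\in A$ such that $D(\theta)\to G\times G$ is surjective. We order triples by
setting $(a',b',w')\le(a,b,w)$ if $a'\le a$, $b'\ge b$ and $w'\le w$, so that
$D(\theta')\subseteq D(\theta)$ for $\theta'\le\theta$. For
$\theta=(a,b,w)\in\Theta(A)$, let $D^\circ(\theta)\subseteq D(\theta)$ be the
set of points whose type $(a',b')$ satisfies $(a',b',w)\in\Theta(A)$. Its
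complement is the union of those $D(a',b',w)\subset D(\theta)$ which do not
surject onto $G\times G$. So $D^\circ(\theta)$ is open and contains the generic
fiber over $G\times G$. Moreover $D^\circ(\theta')\subseteq D^\circ(\theta)$
for $\theta'\le\theta$.

\begin{lem}\label{lem:nonempty}
If $\Theta(A)$ contains a triple $(a,b,w)$, then
$\cN(w)\to G\times G\times\bA^1$ and $\cY(\le w)\to G$ are surjective. If $f_1$
is surjective, then $(e,e,w)\in\Theta(A)$ for all $w\in A$.
\end{lem}

\begin{proof}
The image of $\cN(w)$ is closed and irreducible, and it strictly contains the
divisor $t=0$. The second assertion holds because $X^e=\cB$.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}

We first assume that $f_1$ is surjective. For $J\subseteq S$, let $k_J$ be the
algebraic closure of $(\pi_Jf_1)^*k(G/P_J)$ in $k(Y)$. Write
$\pi^s=\pi_{S\setminus\{s\}}$, and let $\delta(J)$ be the set of $s\in S$ such
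that the function field of $\pi^sf_2(Y)$ is not contained in $k_J$. For the
graph of Frobenius, $\delta(J)=\sigma(J)$.

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item The set $J$ is $f$-stable if and only if $\delta(J)\subseteq J$.
\item We have $\delta(J\cup J')=\delta(J)\cup\delta(J')$. In particular,
intersections of $f$-stable sets are $f$-stable.
\item There is a dense open subset $Y^\circ\subseteq Y$ with the following
property. If $V$ is an irreducible component of a fiber of $\pi_Jf_1$ which
meets $Y^\circ$, then $\pi^sf_2$ is non-constant on $V$ if and only if
$s\in\delta(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $G/P_J$ embeds into the product of the
$G/P_{S\setminus\{s\}}$ with $s\notin J$. For (2), take an element of
$k_J\cap k_{J'}$. The coefficients of its minimal polynomial over $k(\cB)$ are
algebraic over $k(G/P_J)$, which is algebraically closed in $k(\cB)$. So they
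lie in $k(G/P_J)$, likewise in $k(G/P_{J'})$, and hence in $k(G/P_{J\cup J'})$.
Thus $k_J\cap k_{J'}=k_{J\cup J'}$. For (3), note that $s\in\delta(J)$ exactly
when $(\pi_Jf_1,\pi^sf_2)$ has smaller generic fiber dimension than $\pi_Jf_1$.
Take for $Y^\circ$ an open set on which the fibers of all these maps have the
generic dimension.
\end{proof}

For arbitrary $a,b\in W$, write $b\preceq a$ if $f(Y)$ meets every translate of
$X_a\times X^b$. It is enough to check this for general translates.

\begin{lem}\label{lem:step}
Let $J\subseteq S$, $s\in\delta(J)$ and $b\preceq a$. Assume that $a$ is
maximal in $aW_J$ and that $b$ is minimal in $bW_{\delta(J)}$. Then
$bs\preceq a$.
\end{lem}

\begin{proof}
The variety $D(a,b,e)$ is irreducible and surjects onto $G\times G$. So for
general $(g,h)$ there is $y\in Y^\circ$ with $f_1(y)\in gX_a$ and
$f_2(y)\in hC^b$. Let $V$ be an irreducible component through $y$ of the fiber
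of $\pi_Jf_1$. The assumption on $a$ gives $f_1(V)\subseteq gX_a$. By Lemma
\ref{lem:delta} (3), $\pi_{\delta(J)}f_2$ is constant on $V$. Hence $f_2(V)$ is
covered by the cells $hC^{bv}$ with $v\in W_{\delta(J)}$. Those with
$v\not\ge s$ are mapped by $\pi^s$ into the affine space $h\pi^s(C^b)$, whereas
$\pi^sf_2(V)$ is complete of positive dimension. So $f_2(V)$ meets a cell
$hC^{bv}$ with $v\ge s$. By the assumption on $b$, this cell lies in $hX^{bs}$.
\end{proof}

\begin{prop}\label{prop:chains}
Assume (i), and let $\Theta_0$ be the connected component of $(e,e,e)$ in the
partially ordered set $\Theta(A)$. Then:
\begin{enumerate}
\item[(a)] Every $w\in A$ occurs as the last entry of a triple in $\Theta_0$.
\item[(b)] For every $s\in S$, there is a triple of the form $(u,su,w)$ in
$\Theta_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Lemma \ref{lem:nonempty}. For (b), consider sequences
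$s_0,\dots,s_m$ with $s_0\in(A\cap S)\cup\delta(\emptyset)$ and
$s_j\in\delta(\{s_{j-1}\})$ for $j\ge1$. By Lemma \ref{lem:delta}, their last
terms form an $f$-stable set containing $A\cap S$. By (i), this set is $S$.
Choose a shortest sequence with $s_m=s$. Its terms are distinct,
$s_l\notin\delta(\emptyset)$ for $l\ge1$, and $s_l\notin\delta(\{s_{j-1}\})$
for $l>j$.

Fix $0\le i\le m$. We claim that
\[
s_i\cdots s_j\preceq s_{i-1}\cdots s_{j-1}\qquad(1\le j\le i+1).
\]
For $j=i+1$ this reads $e\preceq e$. To pass from $j+1$ to $j$, apply Lemma
\ref{lem:step} to $J=\{s_{j-1}\}$ and $s_j\in\delta(J)$, with
$a=s_{i-1}\cdots s_{j-1}$ and $b=s_i\cdots s_{j+1}$. Here
$b\preceq s_{i-1}\cdots s_j\le a$, and no factor of $b$ lies in $\delta(J)$.

Put $c_i=s_i\cdots s_0$ and $c_{-1}=e$. For $j=1$ the claim says
$c_is_0\preceq c_{i-1}$. If $s_0\in\delta(\emptyset)$, put $w=e$; then Lemma
\ref{lem:step} with $J=\emptyset$ gives $c_i\preceq c_{i-1}$. Otherwise put
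$w=s_0\in A$, and note that $X^{c_i}$ and $X^{c_is_0}$ have the same image in
$G/P_{\{s_0\}}$. In both cases $(c_{i-1},c_i,w)\in\Theta(A)$. This triple lies
below $(c_{i-1},c_{i-1},w)$ and below $(c_i,c_i,w)$. By induction on $i$ it
belongs to $\Theta_0$. Finally, $c_m=sc_{m-1}$.
\end{proof}

For the rest of this section, let $(Y,f)$ be any correspondence with $Y$
normal. Let $\Theta_0$ be a connected component of $\Theta(A)$ which satisfies
(a), (b) and
\begin{enumerate}
\item[(c)] Either $p$ is not small, or $(e,e,e)\in\Theta_0$ and $k(Y)$ is
separable over $f_1^*k(\cB)$.
\end{enumerate}

\begin{lem}\label{lem:descent}
For $\theta\in\Theta_0$ let $\phi_\theta$ be a regular function on
$D^\circ(\theta)$, and assume that $\phi_\theta$ restricts to $\phi_{\theta'}$
whenever $\theta'\le\theta$. Then there is $\psi\in k[G\times G]$ whose pullback
to each $D^\circ(\theta)$ is $\phi_\theta$.
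\end{lem}

\begin{proof}
Put $M=G/B\times G/B^-$. Each $s\in S$ gives two $\mathbb P^1$-bundles
$M\to M'$, with $M'=G/P_s\times G/B^-$ or $M'=G/B\times G/P_s^-$. Here
$P_s\supset B$ and $P_s^-\supset B^-$ are the minimal parabolic subgroups
attached to $s$. Every prime divisor of $M$ dominates one of the $M'$.
Otherwise its preimage in $G\times G$ would be stable under right
multiplication by all $P_s\times P_s^-$, and these groups generate $G\times G$.

For each $M'$ there is $\theta\in\Theta_0$ with the following property:
\begin{enumerate}
\item[$(*)$] The variety $D(\theta)$ is the pullback of a variety over $M'$,
and the image of $D^\circ(\theta)$ in $G\times G$ contains the preimage of a
dense open subset of $M'$.
\end{enumerate}
Indeed, take $(u,su,w)\in\Theta_0$, so that $u<su$. For
$M'=G/P_s\times G/B^-$ let $\theta=(su,su,w)$. The first half of $(*)$ holds
because $X_{su}$ is $P_s$-stable. For general $(g,h)$ there is a point
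$(y,z,g,h)\in D(u,su,w)$ of type $(u,su)$. For $g'\in gP_s$ and $h'\in hB^-$,
the point $(y,z,g',h')$ has type $(u,su)$ or $(su,su)$, so it lies in
$D^\circ(\theta)$. For $M'=G/B\times G/P_s^-$ argue in the same way with
$\theta=(u,u,w)$, using $P_s^-C^{su}=C^{su}\cup C^u$.

Each $D(\theta)$ is the pullback of an irreducible variety which is projective
and surjective over $M$. The regular functions on the generic fiber of the
latter form a finite field extension $K_\theta$ of $k(M)$. Let
$K\subseteq\prod_{\theta\in\Theta_0}K_\theta$ be the ring of compatible
families. As $\Theta_0$ is connected, $K$ embeds into every $K_\theta$, so it
is a field. By flat base change, the $\phi_\theta$ define an element of
$K\otimes_{k(M)}k(G\times G)$. We show that $K=k(M)$.

Given $M'$, write $k(M)=k(M')(x)$. By $(*)$, the field $K$ embeds into $K'(x)$
for a finite extension $K'$ of $k(M')$. So the separable closure of $k(M)$ in
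$K$ is unramified along all prime divisors which dominate $M'$. This holds for
every $M'$, and by Fact \ref{facts} (4), $K/k(M)$ is purely inseparable. In the
second case of (c), $K_{(e,e,e)}\subseteq k(Y\times G/B^-)$ is separable over
$k(M)$, so $K=k(M)$.

Now let $p>0$ be not small, and let $\xi\in K$ with $\eta=\xi^p\in k(M)$. The
derivation $\partial/\partial x$ extends to $K'(x)$, so it kills $\eta$. Thus
$\eta$ is killed by every vector field tangent to the fibers of one of the maps
$M\to M'$. On the open cell $U^-\times U\subset M$, these include the left
invariant vector fields given by the root vectors of the simple roots and their
negatives. The non-zero Chevalley structure constants are invertible in $k$, so
these root vectors generate the Lie algebra of $U^-\times U$. Hence $d\eta=0$.
So $\eta$ is a $p$-th power in $k(M)$, and $\xi\in k(M)$. Again $K=k(M)$.

Therefore all $\phi_\theta$ come from one $\psi\in k(G\times G)$. Suppose that
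$\psi$ has a pole along a prime divisor $H$. The image of $H$ in $M$ has
codimension at most one, so $H$ dominates some $M'$. By $(*)$, a general point
of $H$ lies in the image of some $D^\circ(\theta)$. At such a point $1/\psi$ is
regular and vanishes, which contradicts the regularity of $\phi_\theta$.
\end{proof}

\begin{prop}\label{prop:functions}
Under the assumptions (a), (b), (c), we have $H^0(\cY(A),\mathcal O)=k[G]$.
Hence $Y_g(A)$ is connected for all $g\in G$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nonempty}, $k[G]$ is a subring of $H^0(\cY(A),\mathcal O)$.
Let $\phi\ne0$ be a regular function on $\cY(A)$. On each $\cN(w)$, $w\in A$, it
induces a rational function which is regular for $t\ne0$. Let
$n=n(\phi)\in\mathbb Z$ be the largest pole order of these functions along the
divisors $D(u,u,w)$ with $(u,u,w)\in\Theta_0$. Zeros count as poles of negative
order, and (a) ensures that $n\ne-\infty$.

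Let $\theta=(a,b,w)\in\Theta_0$, and take a point of $D^\circ(\theta)$, of type
$(a',b')$. If $D(u,u,w)$ passes through it, then $(a',b',w)$ lies below both
$\theta$ and $(u,u,w)$. So $(u,u,w)\in\Theta_0$. Since $\cN(w)$ is normal,
$t^n\phi$ is regular at this point. Restriction gives regular functions
$\phi_\theta$ on the $D^\circ(\theta)$. They are compatible, because for
$w'\le w$ the function $t^n\phi$ on $\cN(w)$ restricts to the one on $\cN(w')$.
By Lemma \ref{lem:descent} they come from some $\psi\in k[G\times G]$, and
$\psi\ne0$ by the choice of $n$.

Let $\nu\in U$, $\nu'\in U^-$, $\tau\in T$ and $c\in k^\times$. The maps which
send $(g,h,t)$ to
\begin{gather*}
(g\nu,\ h\lambda(t)\nu\lambda(t)^{-1},\ t),\qquad
(g\lambda(t)^{-1}\nu'\lambda(t),\ h\nu',\ t),\\
(g\tau,\ h\tau,\ t),\qquad (g\lambda(c),\ h,\ ct)
\end{gather*}
preserve $\gamma$ and extend to automorphisms of $G\times G\times\bA^1$. For
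$t=0$ the first two are $(g\nu,h)$ and $(g,h\nu')$. Keeping $(y,z)$ fixed, we
get automorphisms of $\cN(w)$ which preserve $\phi$ and each $D(u,u,w)$. So
$\psi$ is right invariant under $U\times U^-$ and under the diagonal copy of
$T$, and $\psi(g\lambda(c),h)=c^n\psi(g,h)$.

The $T\times T$-weight components of $\psi$ are therefore as in Fact
\ref{facts} (3), all with $\langle\mu,\lambda\rangle=n$. It follows that
$n\ge0$, and that there is $\phi'\in k[G]$ such that
$t^n\cdot(\phi'\circ\gamma)$ is regular with value $\psi$ at $t=0$. Then
$\phi=\phi'$ or $n(\phi-\phi')<n$. We have seen that $n$ is non-negative for
every non-zero function, so induction gives $\phi\in k[G]$. The last assertion
follows from Stein factorization, as $\cY(A)\to G$ is projective and $G$ is
affine.
\end{proof}

Normalizing $Y$ and taking $A=\{e\}$, we obtain Theorem \ref{thm:graph}.
Propositions \ref{prop:chains} and \ref{prop:functions} together give
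(i)$\Rightarrow$(iii) in Theorem \ref{thm:main} whenever $p$ is not small or
$f_1$ is separable. Condition (i) depends only on $f(Y)$, so
(i)$\Rightarrow$(ii) amounts to (i)$\Rightarrow$(iii) for all normal $Y$. In
particular it is proved when $p$ is not small.

\section{Finer analysis of the components}\label{sec:finer}

In this section $f_1$ is surjective and, until the last proposition, $Y$ is
normal. For an $f$-stable set $J$ let $Y_J$ and $\bar f$ be as in Theorem
\ref{thm:components}, so that $k(Y_J)=k_J$. Put
\[
\cY_J=\{(\bar y,g)\in Y_J\times G;\ \bar f_1(\bar y)=g\bar f_2(\bar y)\}.
\]
This is a bundle over $Y_J$ with fiber $P_J$. So it is normal and irreducible
of dimension $\dim G$.

\begin{lem}\label{lem:levi}
Let $J$ be the smallest $f$-stable set containing $A\cap S$. Suppose that the
implication (i)$\Rightarrow$(iii) holds for the set $A\subseteq W_J$ and the
Levi subgroup of $P_J$, over every algebraically closed extension of $k$. Then
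all geometric fibers of $\cY(A)\to\cY_J$ are connected. In particular, Theorem
\ref{thm:components} holds for $(Y,f)$ and $A$.
\end{lem}

\begin{proof}
Let $(\bar y,g)$ be a geometric generic point of $\cY_J$, and let $Y'$ be the
reduced fiber of $Y$ over $\bar y$. It is irreducible, because $k_J$ is
algebraically closed in $k(Y)$. Both $f_1$ and $gf_2$ map $Y'$ to the same
fiber $\cB'$ of $\pi_J$, which is a flag variety of the Levi subgroup. So we
get a correspondence $(Y',f')$, and the fiber of $\cY(A)$ over $(\bar y,g)$ is
$Y'_1(A)$.

Counting transcendence degrees over $k_J$, we find that $f'_1$ is surjective,
and that for $J'\subseteq J$
\[
\dim(\pi_{J'}\times\pi_{J'})f'(Y')=\dim(\pi_{J'}\times\pi_{J'})f(Y)-\dim G/P_J.
\]
So $J'$ is $f'$-stable if and only if it is $f$-stable. Hence $(Y',f')$
satisfies (i), and $Y'_1(A)$ is connected. Lemma \ref{lem:nonempty}, applied to
$Y'$, shows that each $\cY(\le w)$ with $w\in A$ dominates $\cY_J$. Now use Fact
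\ref{facts} (1).
\end{proof}

To deal with small $p$, we describe connectedness in terms which do not change
when $f_2$ is composed with Frobenius. Put $\cY=\cY(\{e\})$ and
$d=\dim Y-\dim\cB$. The generic fiber of $\cY\to G$ has pure dimension $d$. Let
$\Sigma(f)$ be the set of irreducible closed subsets $R\subseteq Y\times Y$
which surject onto both factors, and for which there is $v\in W$ such that
$\dim R=\dim Y+d+\ell(v)$ and
\[
\inv(f_1(y),f_1(y'))=\inv(f_2(y),f_2(y'))=v
\quad\text{for general }(y,y')\in R.
\]

\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item An irreducible component of $\cY\times_G\cY$ is determined by the closure
of its image in $Y\times Y$. The same holds for $\cY\times_G\cY_J$ and
$Y\times Y_J$, if $J$ is $f$-stable.
\item In this way, the components of $\cY\times_G\cY$ which dominate $G$
correspond bijectively to the elements of $\Sigma(f)$.
\end{enumerate}
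\end{lem}

\begin{proof}
The fiber over $(y,y')$ consists of the $g$ which carry $(f_2(y),f_2(y'))$ to
$(f_1(y),f_1(y'))$. It is empty unless these pairs have the same relative
position $v$. Over the locus where both positions equal $v$, the projection is
smooth. Its fibers are isomorphic to the connected group $B\cap vBv^{-1}$, of
dimension $\dim B-\ell(v)$. For $Y\times Y_J$ the same holds with the connected
groups $B\cap vP_Jv^{-1}$. So all non-empty fibers are irreducible, which gives
(1). A component of $\cY\times_G\cY$ which dominates $G$ has dimension
$\dim G+2d$ and surjects onto both factors $\cY$. Hence the closure of its
image lies in $\Sigma(f)$.

Conversely, let $R\in\Sigma(f)$. Choose a dense open subset
$R^\circ\subseteq R$ on which both positions equal $v$, and on which $y'$ lies
in a $d$-dimensional fiber of $f_1$. The preimage $\cR$ of $R^\circ$ is
irreducible of dimension $\dim G+2d$. It remains to show that $\cR$ dominates
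the first factor $\cY$.

Fix a general $y\in Y$, and an irreducible component $V$ of the fiber of
$R^\circ$ over $y$. Then $\dim V=d+\ell(v)$. After translating $f_1$ and $f_2$
we may assume that $f_1(y)=f_2(y)=eB$, so that both map $V$ into $C_v$. We must
show that for general $\beta\in B$ there is $y'\in V$ with
$f_1(y')=\beta f_2(y')$. The action of $\lambda(t)$ on $C_v$ extends to $t=0$,
where it contracts $C_v$ to a point. The variety
\[
\{(y',\beta,t)\in V\times B\times\bA^1;\ f_1(y')=\beta\lambda(t)f_2(y')\}
\]
is smooth over $V\times\bA^1$ with connected fibers. So it is irreducible of
dimension $d+\dim B+1$. Its fibers over the points of $B\times\{0\}$ are fibers
of $f_1|_V$. They have dimension at most $d$, and some of them are non-empty.
Hence this variety dominates $B\times\bA^1$, as required.
\end{proof}

\begin{prop}
The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:main}, and Theorem
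\ref{thm:components}, hold in every characteristic.
\end{prop}

\begin{proof}
By section \ref{sec:proof} and Lemma \ref{lem:levi}, it is enough to prove
(i)$\Rightarrow$(iii) for normal $Y$ and $p>0$. Let $E(A)$ be the set of
connected components of the geometric generic fiber of $\cY(A)\to G$. By Fact
\ref{facts} (1), we have to show that it is a single point.

Write $E_w=E(\{v;\ v\le w\})$ and $E=E_e$. The absolute Galois group $\Pi$ of
$k(G)$ acts transitively on each $E_w$, so the maps $E\to E_w$ are surjective.
An intersection $\cY(\le w)\cap\cY(\le w')$ is a union of sets $\cY(\le w'')$.
Hence $E(A)$ is the quotient of $E$ by the equivalence relation generated by
the fibers of the maps $E\to E_w$, $w\in A$. By Fact \ref{facts} (1), the
elements of $E$ are irreducible. So Lemma \ref{lem:pairs} identifies
$(E\times E)/\Pi$ with $\Sigma(f)$.

Let $F\colon\cB\to\cB$ be the Frobenius morphism of the split
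$\mathbb F_p$-structure, and put $f'=(f_1,F^nf_2)$. The morphism $F$ is
bijective, preserves relative positions and descends to every $G/P_J$. So $f$
and $f'$ have the same stable sets and the same varieties $Y_J$, and
$\Sigma(f)=\Sigma(f')$.

Let $L$ be the separable closure in $k(Y)$ of the field generated over
$f_1^*k(\cB)$ by a transcendence basis. Choose $n$ with
$k(Y)^{p^n}\subseteq L$, and let $Y''$ be the normalization in $L$ of the
Frobenius twist $Y^{(p^n)}$. Then $Y\to Y''$ is a universal homeomorphism.
Both $f_1$ and $F^nf_2$ factor through it, and $f_1$ becomes separable on
$Y''$. By section \ref{sec:proof}, the implication (i)$\Rightarrow$(iii) holds
for $f'$. We transfer it to $f$ in three steps.

First let $A=\{e\}$. The set $E$ is a point if and only if
$(E\times E)/\Pi=\Sigma(f)$ is a point, and this condition is the same for $f$
and $f'$.

Next let $A=\{v;\ v\le w\}$. Apply the first step to $Y^w$, with the map
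$(y,z)\mapsto(f_1(y),z)$. Its loci for $\{e\}$ are the $Y_g(A)$. If $J$ is
stable for this correspondence, then $J$ is $f$-stable and $\pi_J$ contracts
$X_{w^{-1}}$, so $w\in W_J$. Thus (i) carries over to $Y^w$, and this case
follows. It holds for all groups and ground fields, so Lemma \ref{lem:levi}
applies. For any $w$, it identifies $E_w$ with the geometric generic fiber of
$\cY_{J(w)}\to G$, where $J(w)$ is the smallest $f$-stable set with
$w\in W_{J(w)}$.

Finally let $A$ be arbitrary. The graph of $E\to E(A)$ is $\Pi$-stable, so
$E(A)$ is a point if and only if $(E\times E(A))/\Pi$ is a point. The latter
set is the quotient of $\Sigma(f)$ by the equivalence relation generated by the
fibers of the maps $\Sigma(f)\to(E\times E_w)/\Pi$, $w\in A$. By the second
step, $(E\times E_w)/\Pi$ is the set of components of $\cY\times_G\cY_{J(w)}$
which dominate $G$. By Lemma \ref{lem:pairs} (1), two elements of $\Sigma(f)$
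have the same image there if and only if they have the same image in
$Y\times Y_{J(w)}$. This description is the same for $f$ and $f'$, so $E(A)$ is
a point.
\end{proof}

The converse implications complete the proof of Theorem \ref{thm:main}. Here
$Y$ need not be normal.

\begin{prop}
Assume that the smallest $f$-stable set $J$ containing $A\cap S$ is different
from $S$. Then (ii) fails. If $f_2$ is surjective, then (iii) fails.
\end{prop}

\begin{proof}
The field $k_J$ is finitely generated of positive transcendence degree over
$k$, so it has a non-trivial finite separable extension. Let $Y'$ be the
normalization of $Y$ in the compositum of this extension with $k(Y)$. Then
$\cY'_J\to G$ is dominant, of separable degree at least $2$. By Theorem
\ref{thm:components}, $Y'_g(A)$ is disconnected for general $g$.

Now let $f_2$ be surjective, and suppose that (iii) holds. By Lemma
\ref{lem:nonempty} and Fact \ref{facts} (1), all fibers of
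$\bigcup_{w\in A}\cN(w)\to G\times G\times\bA^1$ are connected. Consider the
fiber over $(g,h,0)$ for general $(g,h)$, and in it a point of type $(a,b)$.
Then $a\le b$. As $A\subseteq W_J$, the image of $Y$ in $G/P_J\times G/P_J$
meets $g\pi_J(X_a)\times h\pi_J(X^b)$. This image has dimension $\dim G/P_J$,
and general translates intersect properly \cite{kleiman}. So
$\dim\pi_J(X_a)\ge\operatorname{codim}\pi_J(X^b)$, which forces $aW_J=bW_J$.

Thus the fiber is a disjoint union of closed subsets indexed by the cosets
$c\in W/W_J$, namely its intersections with
$\bigcup_{u\in c,\,w\in A}D(u,u,w)$. The subset for the coset of $e$ is
non-empty because $f_1$ is surjective. The subset for the coset of the longest
element is non-empty because $f_2$ is surjective. These cosets are different,
a contradiction.
\end{proof}

\end{document}
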